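\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}

\newcommand{\Max}{\operatorname{Max}}
\newcommand{\spl}{\operatorname{sp}}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}

\begin{document}

\title[MV-algebras over compact Hausdorff spaces]{Representation of mv-algebras over compact Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubuc and Poveda represented every mv-algebra by a sheaf of mv-chains on a compact space, which is Hausdorff only for hyperarchimedean algebras. \emph{We show that every mv-algebra is the algebra of all global sections of a sheaf of mv-chains on a compact Hausdorff space of dimension at most one.} For each algebra we determine the least dimension and the least weight of such a space, and we attain both at once. The proof rests on a description of all representations by sheaves of mv-chains over compact spaces. For a finitely presented algebra, the possible compact Hausdorff bases are exactly the spaces with a monotone map onto its polyhedron. The free mv-algebra on $\kappa$ generators has a representation over the cube $[0,1]^\kappa$, with its usual topology, if and only if $\kappa \leq \aleph_1$.
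\end{abstract}

\maketitle

{\sc preface}

Little algebra and little sheaf theory are needed here. For mv-algebras we rely on the book \cite{COM}, and for general topology on \cite{E}. Sheaves are treated as etale spaces, as in \cite{MM}. Where possible we keep the notation of \cite{DP}.

\tableofcontents

{\sc introduction.}

There are two standard sheaf representations of an mv-algebra $A$. In the theorem of Dubuc and Poveda (\cite{DP} theorem 3.12) the stalks are mv-chains, and the base is the prime spectrum $Z_A$ with the coZariski topology. This space is compact, but it is Hausdorff only if $A$ is hyperarchimedean. Yang \cite{Y} and Schwartz \cite{S} proved the corresponding theorem for lattice-ordered abelian groups. In the theorem of Keimel \cite{K} and of Filipoiu and Georgescu \cite{FG} the base is the compact Hausdorff space $\Max(A)$, but the stalks are only local algebras. Gehrke, van Gool and Marra \cite{GGM} derived both theorems from one construction, and Gehrke and van Gool \cite{GG} described the soft sheaf representations of arbitrary algebras. The choice between good stalks and a good base is discussed in \cite{GGM} section 1 and in \cite{DL} section 11. As far as we know, mv-chains over a compact Hausdorff base have been obtained only for algebras in which each maximal ideal contains a single minimal prime. The free algebra on one generator is not of this kind.

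We show that no such choice has to be made: \emph{every mv-algebra is the algebra of global sections of a sheaf of mv-chains on a compact Hausdorff space of dimension at most one, whose weight is the least possible among all compact bases} (theorem \ref{main}). The stalks are still quotients of $A$ by prime ideals.

The algebra of McNaughton functions of one variable shows how this can happen. The germs of these functions at a rational point of $(0,1)$ do not form a chain, because the two sides of the point are independent. Let $\mu:[0,1] \to [0,1]$ be a nondecreasing surjection whose nontrivial fibers lie exactly over these rational points. The germs of the functions $a \circ \mu$ do form chains, since the two sides have been pulled apart. No new sections appear, since the interval between the two sides is connected. The general theory consists in finding which sets have to be connected, and then connecting them.

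Sections \ref{background} and \ref{labelings} fix the notation and translate sheaves of mv-chains on a space $X$ into continuous maps $X \to Z_A$.

In section \ref{representation} we state the representation theorem and deduce it from two lemmas, which are proved in sections \ref{connsection} and \ref{graphsection}. The \emph{connectedness lemma} (lemma \ref{conn}) determines the maps from a compact space into $Z_A$ that give a representation. For a Hausdorff space the condition is that the inverse image of the closure of each point be nonempty and connected. Applied to the identity of $Z_A$, the lemma gives back the theorem of Dubuc and Poveda. The \emph{graph lemma} (lemma \ref{graph}) produces such a map from a graph whose vertices and edges form Stone spaces.

In section \ref{maximal} we show that every compact Hausdorff base maps onto $\Max(A)$ with connected fibers. We also explain why soft sheaves cannot give our theorem.

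In sections \ref{fp} and \ref{McN} we ask whether this necessary condition is sufficient. It is so for finitely presented algebras (theorem \ref{polyhedron}). For an algebra with $\kappa$ generators and finitely many relations it is so if and only if $\kappa \leq \aleph_1$ (theorem \ref{cube}). With infinitely many relations it can fail already for one generator.

In an appendix we give a functorial version of the construction, which applies to any sheaf on a spectral space. It follows that every commutative ring is the ring of global sections of a sheaf of local rings on a compact Hausdorff space of dimension at most one. It also follows that such bases suffice for sheaves with stalks in any universal class, and thus for the global subdirect products with factors in such a class (for this notion see \cite{KC}, \cite{V}, \cite{C}).

Several ideas come from elsewhere. Gluing by the Chinese remainder theorem goes back to Keimel; see \cite{Ma} for its history. The replacement of a finite non-Hausdorff space by a simplicial complex is due to McCord \cite{Mc}, and our graphs can be seen as a one-dimensional profinite form of it. Covering a topos by a space without changing sections is the theme of \cite{JM}. A change of behavior at $\aleph_2$ is familiar from Shapiro's theorem on dyadic spaces \cite{Sh} and from Wehrung's work on spectra \cite{We}, although we use neither result.

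%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and notation} \label{background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The trivial mv-algebra is the algebra of sections over the empty space. From now on $A$ denotes a nontrivial mv-algebra, and mv-chains are nontrivial.

\begin{para} \label{mvfacts} {\bf MV-algebras} (see \cite{COM}, and \cite{DP} sections 1 and 4).
\begin{enumerate}
\item Put $d(a,b) = (a \ominus b) \oplus (b \ominus a)$. Then $a \leq b \oplus d(a,b)$, and $a \ominus c \leq b$ if and only if $a \leq b \oplus c$. For an ideal $I$, we have $a \equiv b \pmod I$ if and only if $d(a,b) \in I$.

\item The join of two ideals is $I \vee J = \{a \mid a \leq b \oplus c \text{ for some } b \in I,\ c \in J\}$. The ideal generated by $a$ is written $(a)$. If $a \wedge b = 0$, then $(a) \cap (b) = \{0\}$.

\item A proper ideal $P$ is \emph{prime} when $A/P$ is an mv-chain. Equivalently, $a \wedge b = 0$ implies $a \in P$ or $b \in P$. The complement of a prime ideal is closed under finite infima. Each ideal is the intersection of the primes above it, and each prime lies in exactly one maximal ideal.

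\item $\Max(A)$ is the set of maximal ideals with the Zariski topology, which has the sets $\{M \mid a \notin M\}$ as a base. It is compact Hausdorff. If $A$ is a separating subalgebra of $Cont(Y,[0,1])$, with $Y$ compact Hausdorff, then $p \mapsto \{a \mid a(p) = 0\}$ is a homeomorphism $Y \cong \Max(A)$.

\item An element $e$ is \emph{boolean} if $e \wedge \neg e = 0$. These elements form a boolean algebra $B(A)$, in which $\oplus$ coincides with $\vee$. The algebra $A$ is directly indecomposable if and only if $B(A) = \{0,1\}$.
\end{enumerate}
\end{para}

The following is the known Chinese remainder theorem. The formula in its proof is the one used in \cite{DP} sections 5 and 6.

\begin{fact} \label{crt}
Let $I_1, \ldots, I_m$ be ideals and let $a_1, \ldots, a_m \in A$ satisfy $d(a_i,a_j) \in I_i \vee I_j$ for all $i,j$. Then there is $a \in A$ with $a \equiv a_i \pmod{I_i}$ for all $i$.
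\end{fact}
\begin{proof}
Taking finite suprema, we find $c_i \in I_i$ with $d(a_i,a_j) \leq c_i \oplus c_j$ for all $i,j$. Put $a = \bigvee_j (a_j \ominus c_j)$. In $A/I_i$ we have $c_i = 0$ and $a_j \leq a_i \oplus c_j$. So there $a_j \ominus c_j \leq a_i$, with equality for $j = i$.
\end{proof}

\begin{para} \label{topfacts} {\bf Topological spaces} (see \cite{E} chapters 3, 6 and 7).
Compact spaces are not assumed to be Hausdorff. The \emph{weight} $w(X)$ is the least infinite cardinal $\kappa$ such that $X$ has a base with at most $\kappa$ members, and $\dim$ is the covering dimension. A \emph{Stone space} is a compact Hausdorff space of dimension zero. A \emph{continuum} is a nonempty compact connected Hausdorff space. A \emph{monotone map} is a continuous surjection with connected fibers between compact Hausdorff spaces.
\begin{enumerate}
\item \label{t1} The inverse image of a continuum by a monotone map is a continuum.
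\item \label{t2} An inverse limit of continua is a continuum.
\item \label{t3} A continuous surjection between compact Hausdorff spaces does not increase the weight.
\item \label{t4} A normal space which is a countable union of closed sets of dimension at most one has dimension at most one.
\end{enumerate}
\end{para}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sheaves of mv-chains and the prime spectrum} \label{labelings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The space $Z_A$ is the set of prime ideals of $A$, with the sets $W_a = \{P \mid a \in P\}$ as a base of open sets. The closure of a point $P$ consists of the primes contained in $P$. A sheaf is \emph{global} if a global section passes through each of its points.

\begin{definition}
A space $X$ \emph{carries} $A$ if $A \cong \Gamma(X,E)$ for some sheaf of mv-chains $E$ on $X$.
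\end{definition}

\begin{para} {\bf The sheaf of a labeling.}
A \emph{labeling} of $X$ by $A$ is a continuous map $X \to Z_A$, written $x \mapsto P_x$. Continuity means that for each $a \in A$ the \emph{support}
$$S(a) = \{x \mid a \notin P_x\}$$
is closed. Notice that $S(a \wedge b) = S(a) \cap S(b)$.

Let $E$ be the disjoint union of the mv-chains $A/P_x$, and let $\widehat{a}(x)$ be the class of $a$ in $A/P_x$. The sets $\widehat{a}(U)$, with $U$ open, are a base for a topology that makes $E$ a global sheaf of mv-chains on $X$. It is the inverse image of the sheaf of Dubuc and Poveda, and its sections are the functions that are locally of the form $\widehat{a}$. We call the labeling \emph{exact} if the morphism
$$\eta: A \to \Gamma(X,E), \qquad a \mapsto \widehat{a},$$
is an isomorphism.
\end{para}

\begin{proposition} \label{carries}
A space carries $A$ if and only if it has an exact labeling by $A$. Every global sheaf of mv-chains whose algebra of global sections is $A$ is the sheaf of an exact labeling.
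\end{proposition}
\begin{proof}
Suppose $A = \Gamma(X,E')$, and let $P_x$ be the kernel of the evaluation $A \to E'_x$. It is prime because $E'_x$ is an mv-chain. Zero sets of sections are open, so this is a labeling. Its sheaf is isomorphic to the union of the images of the global sections of $E'$. That union is an open subspace of $E'$ with the same global sections, and it is all of $E'$ if $E'$ is global. The converse holds by definition.
\end{proof}

Given a labeling, a subset $K \subset X$ and a prime ideal $P$, we put
$$
I(K) = \bigcap_{x \in K} P_x, \qquad
X_P = \{x \mid P_x \subset P\} = \bigcap_{a \notin P} S(a),
$$
with $I(\emptyset) = A$. The set $X_P$ is the inverse image of the closure of $P$. The last intersection is a filtered intersection of closed sets.

\begin{proposition} \label{meets}
If $K$ is compact, then $I(K) \subset P$ if and only if $K \cap X_P \neq \emptyset$.
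\end{proposition}
\begin{proof}
The inclusion says that $K$ meets $S(a)$ for every $a \notin P$. By compactness this is equivalent to $K$ meeting their intersection.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The representation theorem} \label{representation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our first lemma, proved in section \ref{connsection}, recognizes the exact labelings.

\begin{lemma}[connectedness lemma] \label{conn}
Consider the following conditions on a labeling of a compact space $X$ by $A$.
\begin{enumerate}
\item The labeling is exact.
\item $I(X) = \{0\}$, and whenever a support $S(a)$ is the disjoint union of two closed sets $Y$ and $Y'$, we have $a \in I(Y) \vee I(Y')$.
\item For every prime ideal $P$, the set $X_P$ is nonempty and connected.
\end{enumerate}
Then $(3) \Rightarrow (2) \Leftrightarrow (1)$. If $X$ is Hausdorff, the three conditions are equivalent.
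\end{lemma}

The space $Z_A$ is compact (\cite{DP} lemma 3.8), and its identity map satisfies (3) because closures of points are connected. So the theorem of Dubuc and Poveda is a case of this lemma. We also see that the class of compact Hausdorff spaces which carry $A$ depends only on the topological space $Z_A$.

We next find two lower bounds for the size of a base.

\begin{definition}
A \emph{splitting} of $A$ is a pair of ideals $(I^0,I^1)$ with $I^0 \cap I^1 = \{0\}$. A family of splittings is \emph{sufficient} if, whenever $a \wedge b = 0$, it has a member with $a \in I^0$ and $b \in I^1$. The \emph{splitting number} $\spl(A)$ is the least infinite cardinal $\kappa$ such that some sufficient family has at most $\kappa$ members.
\end{definition}

The pairs $((a),(b))$ with $a \wedge b = 0$ form a sufficient family, so $\spl(A) \leq |A| + \aleph_0$. For an mv-chain of any cardinality two splittings are sufficient.

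\begin{proposition} \label{lowerweight}
If a compact space $X$ carries $A$, then $\spl(A) \leq w(X)$.
\end{proposition}
\begin{proof}
Take an exact labeling, and a base $\cc{B}$ of cardinality at most $w(X)$ that is closed under finite unions. For $U \in \cc{B}$, the pair $(I(X \setminus U), I(U))$ is a splitting, since $I(X) = \{0\}$. If $a \wedge b = 0$, the compact set $S(a)$ misses the closed set $S(b)$. So some $U \in \cc{B}$ contains $S(a)$ and misses $S(b)$. Then $a \in I(X \setminus U)$ and $b \in I(U)$.
\end{proof}

\begin{definition}
We put $\delta(A) = 0$ if, whenever $a \wedge b = 0$, there is a boolean element $e$ with $a \leq e$ and $b \leq \neg e$. Otherwise we put $\delta(A) = 1$.
\end{definition}

The case $\delta(A) = 0$ is the classical one of weak boolean products of mv-chains (compare \cite{COM} section 6.5). We include it in order to control the weight.

\begin{proposition} \label{stone}
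Some Stone space carries $A$ if and only if $\delta(A) = 0$. In that case a Stone space of weight at most $\spl(A)$ carries $A$.
\end{proposition}
\begin{proof}
Take an exact labeling of a Stone space, and let $a \wedge b = 0$. Some clopen set contains $S(a)$ and misses $S(b)$. Its characteristic section gives the required element $e$.

Suppose $\delta(A) = 0$, and let $X$ be the Stone space of prime ideals of $B(A)$. For $x \in X$ put $P_x = \{a \mid a \leq e \text{ for some } e \in x\}$. This is a proper ideal, and it is prime since $x$ contains $e$ or $\neg e$ for each boolean $e$. The sets $\{x \mid a \in P_x\}$ are open, and $X_P$ has the single point $P \cap B(A)$. So the labeling is exact by lemma \ref{conn}.

If a splitting has $e,e' \in I^0$ and $\neg e, \neg e' \in I^1$, with $e,e'$ boolean, then $e \wedge \neg e' = e' \wedge \neg e = 0$, that is, $e = e'$. Thus $|B(A)| \leq \spl(A)$, and $w(X) \leq \spl(A)$.
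\end{proof}

Our second lemma, proved in section \ref{graphsection}, shows that there is no other obstruction.

\begin{lemma}[graph lemma] \label{graph}
For every mv-algebra $A$ there is a compact Hausdorff space $X$, with $\dim X \leq 1$ and $w(X) \leq \spl(A)$, and a labeling of $X$ by $A$ in which every $X_P$ is nonempty and path connected.
\end{lemma}

\begin{theorem}[Representation Theorem] \label{main}
Every mv-algebra $A$ is isomorphic to the algebra of all global sections of a global sheaf of mv-chains on a compact Hausdorff space $X$ with
$$\dim X = \delta(A) \leq 1, \qquad w(X) = \spl(A) \leq |A| + \aleph_0 .$$
No compact Hausdorff space of smaller dimension, and no compact space of smaller weight, carries $A$.
\end{theorem}
\begin{proof}
If $\delta(A) = 0$, take the space of proposition \ref{stone}. Otherwise take the labeling of lemma \ref{graph}, which is exact by lemma \ref{conn}. The lower bounds, and with them the two equalities, follow from propositions \ref{lowerweight} and \ref{stone}.
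\end{proof}

A compact Hausdorff space is metrizable exactly when its weight is countable. A compact metrizable space of dimension at most one embeds in $\bb{R}^3$, by the theorem of Menger and N\"obeling (\cite{HW} chapter V). Thus:

\begin{corollary} \label{metric}
A compact metrizable space carrying $A$ exists if and only if $\spl(A) = \aleph_0$. In that case, and in particular for every countable $A$, a compact subset of $\bb{R}^3$ of dimension at most one carries $A$.
\qed\end{corollary}

\begin{example}
No compact metrizable space carries $A = Cont([0,1],[0,1])$, although $\Max(A) = [0,1]$. Choose nonzero functions $c_m \leq 2^{-m}$ with $c_m \wedge c_k = 0$ for $m \neq k$, and for $N \subset \bb{N}$ put $a_N = \sum_{m \in N} c_m$. If one splitting serves for both pairs $(a_N, a_{\bb{N} \setminus N})$ and $(a_{N'}, a_{\bb{N} \setminus N'})$, then $a_N \wedge a_{\bb{N} \setminus N'} = 0$. So $N \subset N'$, and by symmetry $N = N'$. Hence $\spl(A) = 2^{\aleph_0}$.
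\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The connectedness lemma} \label{connsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of lemma \ref{conn}]
Notice that $I(X)$ is the kernel of $\eta$.

\vspace{1ex}

$(1) \Rightarrow (2)$. The section $\widehat{a}$ on $X \setminus Y'$ and the section $0$ on $X \setminus Y$ agree on the intersection $X \setminus S(a)$. They glue to a global section $\widehat{b}$, with $b \in I(Y')$. Exchanging $Y$ and $Y'$ we get $b' \in I(Y)$, and $a = b \oplus b'$.

\vspace{1ex}

$(2) \Rightarrow (1)$. Let $\sigma$ be a global section. By compactness there are an open cover $U_1, \ldots, U_m$ and elements $a_i$ with $\sigma = \widehat{a}_i$ on $U_i$. It is enough to show that
$$d(a_i,a_j) \in I(U_i) \vee I(U_j) \quad \text{for all } i,j.$$
Indeed, fact \ref{crt} then gives $a$ with $\widehat{a} = \widehat{a}_i$ on each $U_i$, so that $\widehat{a} = \sigma$.

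Suppose this fails for $i,j$. Take a prime $P \supset I(U_i) \vee I(U_j)$ with $d(a_i,a_j) \notin P$. Let $N = \{k \mid a_k \equiv a_i \pmod P\}$, so that $i \in N$ and $j \notin N$. Put
$$
c = \bigwedge_{k \in N,\; l \notin N} d(a_k,a_l), \qquad
U = \bigcup_{k \in N} U_k, \qquad U' = \bigcup_{l \notin N} U_l .
$$
Then $c \notin P$, and $\widehat{c}$ vanishes on $U \cap U'$. So $S(c)$ is the disjoint union of the closed sets
$$Y = S(c) \cap U = S(c) \setminus U', \qquad Y' = S(c) \cap U' = S(c) \setminus U .$$
By (2), $c \leq b \oplus b'$ with $b \in I(Y)$ and $b' \in I(Y')$. Now $b \wedge c \in I(U) \subset I(U_i) \subset P$, and therefore $b \in P$. In the same way $b' \wedge c \in I(U') \subset I(U_j)$ gives $b' \in P$. Hence $c \in P$, a contradiction.

\vspace{1ex}

$(3) \Rightarrow (2)$. Since no $X_P$ is empty, $I(X)$ lies in every prime, so it is $\{0\}$. Let $S(a)$ be the disjoint union of the closed sets $Y$ and $Y'$, and let $P$ be any prime containing $I(Y) \vee I(Y')$. By proposition \ref{meets}, $X_P$ meets both $Y$ and $Y'$. Being connected, it is not contained in $S(a)$. Thus $a \in P$. It follows that $a \in I(Y) \vee I(Y')$.

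\vspace{1ex}

$(2) \Rightarrow (3)$, for $X$ Hausdorff. The set $X_P$ is nonempty by proposition \ref{meets}. If it is not connected, then by normality it is covered by two disjoint open sets $U, U'$ of $X$ which both meet it. By compactness there is $a \notin P$ with $S(a) \subset U \cup U'$. The sets $Y = S(a) \cap U$ and $Y' = S(a) \cap U'$ are closed, and both meet $X_P$. Hence $a \in I(Y) \vee I(Y') \subset P$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The graph lemma} \label{graphsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para} \label{realization} {\bf Construction of $|V,T|$.}
Let $V$ be a Stone space and $T \subset V \times V$ a closed set. We write $|V,T|$ for the quotient of the disjoint union of $V$ and $T \times [0,1]$ in which $(v,v',0)$ is identified with $v$, and $(v,v',1)$ with $v'$. We call the points of $V$ \emph{vertices}, and the image of $\{(v,v')\} \times [0,1]$ the \emph{edge} from $v$ to $v'$.

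The equivalence relation is closed, so $|V,T|$ is compact Hausdorff. Its weight is at most $w(V)$ by \ref{topfacts} (\ref{t3}). It is the union of $V$ and of the closed subspaces $T \times [1/m,\, 1 - 1/m]$, $m \geq 3$. Each of these has dimension at most one, since any open cover is refined by the product of a clopen partition of $T$ and a chain of intervals. So $\dim |V,T| \leq 1$ by \ref{topfacts} (\ref{t4}).
\end{para}

\begin{proof}[Proof of lemma \ref{graph}]
Take a sufficient family of splittings $(I^0_\lambda, I^1_\lambda)$, $\lambda \in \Lambda$, with $|\Lambda| \leq \spl(A)$. For $v \in \{0,1\}^\Lambda$ put
$$J_v = \bigvee_{\lambda \in \Lambda} I_\lambda^{v(\lambda)} .$$
These ideals have three properties.

\vspace{1ex}

a) \emph{A proper ideal that contains some $J_v$ is prime.} If $a \wedge b = 0$, take $\lambda$ with $a \in I^0_\lambda$ and $b \in I^1_\lambda$. One of these two ideals lies in $J_v$.

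b) \emph{Every prime $P$ contains some $J_v$.} For each $\lambda$, one of $I^0_\lambda$ and $I^1_\lambda$ lies in $P$. Otherwise we would find $a \in I^0_\lambda \setminus P$ and $b \in I^1_\lambda \setminus P$, and these satisfy $a \wedge b = 0$.

c) \emph{For each $a$, the sets $\{v \mid a \notin J_v\}$ and $\{(v,v') \mid a \notin J_v \vee J_{v'}\}$ are closed.} An element of a join of ideals lies in the join of finitely many of them, so the complements are open.

\vspace{1ex}

By c), the sets
$$V = \{v \mid 1 \notin J_v\}, \qquad T = \{(v,v') \mid 1 \notin J_v \vee J_{v'}\} \subset V \times V$$
are closed. Let $X = |V,T|$. By \ref{realization} it has the required dimension and weight. Label the vertex $v$ with $J_v$, and label the interior points of the edge from $v$ to $v'$ with $J_v \vee J_{v'}$. These ideals are prime by a). The inverse image of $S(a)$ in $V$ is $\{a \notin J_v\}$, and its inverse image in $T \times [0,1]$ is
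$$
\big(\{a \notin J_v \vee J_{v'}\} \times [0,1]\big) \;\cup\;
\big(\{a \notin J_v\} \times \{0\}\big) \;\cup\;
\big(\{a \notin J_{v'}\} \times \{1\}\big).
$$
Both are closed by c), so we have a labeling.

Let $P$ be prime. The set $V_P = \{v \mid J_v \subset P\}$ is nonempty by b), and $V_P \times V_P \subset T$. The set $X_P$ consists of the vertices in $V_P$ and all the edges between them. Since any two of these vertices are joined by an edge, $X_P$ is path connected.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The maximal spectrum and monotone maps} \label{maximal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proposition} \label{monotone}
Let $X$ be a compact Hausdorff space with an exact labeling by $A$.

a) The map $\mu: X \to \Max(A)$, which sends $x$ to the maximal ideal above $P_x$, is monotone.

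b) If $g: Y \to X$ is a monotone map, then $Y$ carries $A$.
\end{proposition}
\begin{proof}
a) We have $a \notin \mu(x)$ if and only if $P_x \vee (a) = A$, that is, if and only if $\neg\, ma \in P_x$ for some integer $m \geq 1$. This is an open condition, so $\mu$ is continuous. The fiber over $M$ is $X_M$, which is a continuum by lemma \ref{conn}.

b) Label $y$ with $P_{g(y)}$. Then $Y_P = g^{-1}(X_P)$ is a continuum by \ref{topfacts} (\ref{t1}).
\end{proof}

\begin{corollary} \label{maxcarries}
The space $\Max(A)$ carries $A$ if and only if the compact Hausdorff spaces that carry $A$ are exactly those with a monotone map onto $\Max(A)$.
\qed\end{corollary}

A single space can serve for many algebras.

\begin{corollary}
For each infinite cardinal $\kappa$ there is a continuum of dimension one which carries every directly indecomposable mv-algebra of cardinality at most $\kappa$.
\end{corollary}
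\begin{proof}
A clopen subset of a base gives a boolean element. So by theorem \ref{main} each such algebra is carried by a continuum of weight at most $\kappa$, that is, by a subcontinuum of $[0,1]^\kappa$. Let $Y$ be the product of all these subcontinua, and let $X$ be the space that theorem \ref{main} gives for $Cont(Y,[0,1])$. By \ref{monotone} a), $X$ has a monotone map onto $Y$, and so onto each factor. It is a continuum with more than one point, and \ref{monotone} b) applies.
\end{proof}

A sheaf on a compact Hausdorff space is \emph{soft} if every section over a closed set extends to a global section. The sheaves in theorem \ref{main} cannot in general be soft.

\begin{remark}
If $A$ is the algebra of global sections of a soft sheaf of mv-chains on a compact Hausdorff space, then each maximal ideal of $A$ contains only one minimal prime.
\end{remark}
\begin{proof}
For $x \neq y$, softness gives an element $a$ with $a \in P_x$ and $\neg a \in P_y$. So for $M$ maximal, $X_M$ has a single point $x$. If $P \subset M$ is prime, then $\emptyset \neq X_P \subset X_M$, and thus $P_x \subset P$.
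\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finitely presented mv-algebras and polyhedra} \label{fp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\sc Prime ideals as sign functions.}

With the next section in view, we allow infinitely many generators for the moment. For an ordinal $\alpha$, let $F_\alpha$ be the free mv-algebra on the variables $x_\beta$, $\beta < \alpha$. By Chang's theorem it is the algebra of term functions on $[0,1]^\alpha$. Finitely many relations amount to a single one, $\varphi = 0$, and after renaming the variables we may assume $\varphi \in F_n$ with $n$ finite. We fix $\varphi$, with nonempty zero set $\Pi \subset [0,1]^n$, and for $\alpha \geq n$ we put
$$A_\alpha = F_\alpha/(\varphi), \qquad \Pi_\alpha = \Pi \times [0,1]^{\alpha \setminus n} .$$
Writing $Z(a)$ for the zero set of $a$, lemma 3.4.8 of \cite{COM} states that in a free algebra
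\begin{equation} \label{null}
b \in (a) \iff Z(a) \subset Z(b).
\end{equation}
Only finitely many variables occur in $a$ and $b$, so the number of generators is immaterial. It follows that $A_\alpha$ is the algebra of term functions restricted to $\Pi_\alpha$, that (\ref{null}) holds in $A_\alpha$ with zero sets taken in $\Pi_\alpha$, and that $\Max(A_\alpha) = \Pi_\alpha$.

Let $H_\alpha$ be the set of affine forms in the variables $x_\beta$, $\beta < \alpha$, with integer coefficients. For $h \in H_\alpha$, the truncation $h^\sharp = (h \vee 0) \wedge 1$ is a term function (\cite{COM} 3.1.9). A finite set $G \subset H_\alpha$ divides the cube into convex \emph{cells}, according to the signs $-,0,+$ taken by its members. We say that $G$ \emph{decides} a term function $a$ if, on each cell, $a$ vanishes either everywhere or nowhere. Any larger finite set then decides $a$ too. Such a set always exists. By induction on the term, there is a finite set on each of whose cells $a$ agrees with a form, and we add these forms to the set.

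\begin{definition}
A \emph{sign function} is a map $s: H_\alpha \to \{-,0,+\}$ such that
$$C(s,G) = \{p \in \Pi_\alpha \mid h(p) \text{ has sign } s(h) \text{ for all } h \in G\}$$
is nonempty for every finite $G \subset H_\alpha$. We write $P_s$ for the set of elements of $A_\alpha$ that vanish on some $C(s,G)$.
\end{definition}

The next proposition is a form of the usual description of these spectra by polyhedra (compare \cite{DL} section 5).

\begin{proposition} \label{signs} $ $

a) The map $s \mapsto P_s$ is a bijection from the sign functions onto the prime ideals of $A_\alpha$, and $h^\sharp \notin P_s$ if and only if $s(h) = +$.

b) $P_s \subset P_t$ if and only if $s(h) = +$ whenever $t(h) = +$.

c) A family of sign functions $(s_x)_{x \in X}$ defines a labeling if and only if every set $\{x \mid s_x(h) = +\}$ is closed.
\end{proposition}
\begin{proof}
a) The sets $C(s,G)$ form a filter base, so $P_s$ is a proper ideal. If $a \wedge b = 0$, take $G$ deciding $a$ and $b$. One of them vanishes on $C(s,G)$, so $P_s$ is prime. The statement on $h^\sharp$ is clear, and it shows that $P_s$ determines $s$.

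Let $P$ be prime. Put $s(h) = +$ if $h^\sharp \notin P$, put $s(h) = -$ if $(-h)^\sharp \notin P$, and put $s(h) = 0$ otherwise. This is consistent, as $h^\sharp \wedge (-h)^\sharp = 0$. For a finite set $G = -G$ let
$$
b = \bigwedge_{h \in G,\; s(h) = +} h^\sharp \;\notin P, \qquad
c = \bigvee_{h \in G,\; s(h) \neq +} h^\sharp \;\in P .
$$
Then $C(s,G) = Z(c) \setminus Z(b)$, which is nonempty by (\ref{null}). So $s$ is a sign function. Suppose that $G$ decides $a$. If $a$ vanishes on $C(s,G)$, then $a \wedge b \in (c)$ by (\ref{null}), so $a \in P$. If it vanishes nowhere on $C(s,G)$, then $b \in (a \vee c)$, so $a \notin P$. Hence $P = P_s$.

Both b) and c) follow from a) once we know that the sets $W_{h^\sharp}$ are a subbase of the prime spectrum. Let $a \in P_s$, and let $G = -G$ decide $a$ and $\varphi$. Then $a$ vanishes on $C(s,G)$. Suppose that $P_t$ lies in every $W_{h^\sharp}$, $h \in G$, in which $P_s$ lies. This means that $t(h) \in \{0, s(h)\}$ for all $h \in G$. If $p \in C(s,G)$ and $p' \in C(t,G)$, the half-open segment $[p,p')$ lies in $C(s,G)$. So $a(p') = 0$ by continuity, and $P_t \in W_a$.
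\end{proof}

{\sc The polyhedron as a base.}

A \emph{near-homeomorphism} between compact metric spaces is a uniform limit of homeomorphisms. We use the following theorem of M.~Brown.

\begin{fact}[\cite{B}] \label{brown}
The limit of an inverse sequence of compact metric spaces and near-homeomorphisms is homeomorphic to each of its terms.
\end{fact}

\begin{theorem} \label{polyhedron}
The polyhedron $\Pi$, with its euclidean topology, carries the finitely presented algebra $A_n = F_n/(\varphi)$. Consequently, a compact Hausdorff space carries $A_n$ if and only if it has a monotone map onto $\Pi$.
\end{theorem}
\begin{proof}
Write $H_n$ as the union of finite sets $G_0 \subset G_1 \subset \cdots$, where $G_{k+1} = G_k \cup \{h_k\}$, and where $G_0$ decides $\varphi$ and contains all the forms $x_i$ and $1 - x_i$. Let $K_k$ be the set of nonempty cells of $G_k$ in $\Pi$. They are the relative interiors of the members of a complex of convex polytopes with union $\Pi$. We order them by putting $\tau \leq \sigma$ when $\tau \subset \overline{\sigma}$. Equivalently, each $h \in G_k$ that is not zero on $\tau$ has the same sign on $\sigma$ as on $\tau$.

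Let $\Delta_k$ be the geometric simplicial complex whose simplices are the chains of $K_k$. Any choice of points $b(\sigma) \in \sigma$ extends, affinely on each simplex, to a homeomorphism $b: \Delta_k \to \Pi$. This is the derived subdivision (\cite{RS} chapter 2). Each cell of $K_{k+1}$ lies in one cell of $K_k$. This defines an order preserving map, and so a simplicial map $g_k: \Delta_{k+1} \to \Delta_k$. Let $X$ be the inverse limit of the $\Delta_k$.

\vspace{1ex}

\emph{The space $X$ is homeomorphic to $\Pi$.} Fix $k$. Choose points $b(\sigma) \in \sigma$ for $\sigma \in K_k$, in such a way that $h_k(b(\sigma)) = 0$ whenever the sign of $h_k$ is not constant on $\sigma$. Choose any points $b'(\sigma') \in \sigma'$ for $\sigma' \in K_{k+1}$. For $0 < \varepsilon < 1$ put
$$b_\varepsilon(\sigma') = (1-\varepsilon)\, b(g_k \sigma') + \varepsilon\, b'(\sigma') .$$
This point lies in the convex cell $g_k\sigma'$, and $h_k$ has the same sign there as at $b'(\sigma')$. So it lies in $\sigma'$, and we obtain homeomorphisms $b_\varepsilon: \Delta_{k+1} \to \Pi$. As $\varepsilon \to 0$ they converge to $b \circ g_k$ on the vertices. The convergence is uniform, since all these maps are affine on each simplex. Thus $g_k$ is the uniform limit of the homeomorphisms $b^{-1} \circ b_\varepsilon$, and fact \ref{brown} applies.

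\vspace{1ex}

\emph{The space $X$ has an exact labeling.} Let $z = (z_k) \in X$. The point $z_k$ lies in the interior of one simplex, that is, of one chain of cells. Let $\sigma_k(z)$ be the least cell in that chain. Since $g_k$ preserves the order, $g_k \sigma_{k+1}(z) = \sigma_k(z)$. So we can define a sign function $s_z$ by letting $s_z(h)$, for $h \in G_k$, be the sign of $h$ on $\sigma_k(z)$. We have $s_z(h) = +$ if and only if $z_k$ lies in the subcomplex spanned by the cells on which $h$ is positive. This is a closed condition, so $(s_z)$ is a labeling.

Let $t$ be any sign function, and put $\tau_k = C(t,G_k) \in K_k$. By \ref{signs} b), a point $z$ lies in $X_{P_t}$ if and only if $\sigma_k(z) \geq \tau_k$ for all $k$. Thus $X_{P_t}$ is the inverse limit of the subcomplexes spanned by $\{\sigma \in K_k \mid \sigma \geq \tau_k\}$. Each of them is a cone with apex $\tau_k$, so $X_{P_t}$ is a continuum by \ref{topfacts} (\ref{t2}). The labeling is exact by lemma \ref{conn}.

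\vspace{1ex}

The last assertion follows from corollary \ref{maxcarries}.
\end{proof}

We can now see that $\bb{R}^3$ cannot be replaced by $\bb{R}^2$ in corollary \ref{metric}.

\begin{remark}
No compact subset of the plane carries $F_3$.
\end{remark}
\begin{proof}
Such a set would have a monotone map $\mu$ onto $[0,1]^3$. Embed the complete graph on five vertices in the cube, and choose a point over each vertex. The inverse images of the closed edges are continua, and those of disjoint edges have disjoint $\varepsilon$-neighborhoods in the plane for small $\varepsilon$. These neighborhoods are path connected. Joining the chosen points inside them, we map the graph continuously into the plane in such a way that disjoint edges have disjoint images. By the theorem of van Kampen and Flores (\cite{Mat} section 5.1) there is no such map.
\end{proof}

\begin{example} \label{onegenerator}
Theorem \ref{polyhedron} fails for semisimple algebras with one generator and infinitely many relations. Let $Y = \{1/2\} \cup \{1/2 \pm 1/m \mid m \geq 2\}$, and let $A$ consist of the restrictions to $Y$ of the functions in $F_1$. Then $\Max(A) = Y$ is a Stone space. A boolean element of $A$ is constant near $1/2$, so it cannot separate $(2x-1)^\sharp$ from $(1-2x)^\sharp$. Thus $\delta(A) = 1$, and $Y$ does not carry $A$.
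\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{McNaughton functions over the cube} \label{McN}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of section \ref{fp}, and we determine how many generators theorem \ref{polyhedron} allows. We first show that a generator can be added at the cost of one factor $[0,1]$, as long as the algebra is countable.

\begin{lemma}[extension lemma] \label{extension}
Let $\alpha \geq n$ be a countable ordinal, and let $(s_x)$ be an exact labeling of a compact Hausdorff space $X$ by $A_\alpha$. Then $X \times [0,1]$ has an exact labeling $(t_{x,u})$ by $A_{\alpha+1}$ such that $t_{x,u}$ extends $s_x$.
\end{lemma}
\begin{proof}
Write $y$ for the new variable, and $\cc{Q}$ for the countable set of affine forms in the old variables with rational coefficients.

\vspace{1ex}

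\emph{Cuts.} A sign function $s$ on $H_\alpha$ extends to $\cc{Q}$ by clearing denominators. Put $q <_s q'$ if $s(q' - q) = +$, and $q \leq_s q'$ if $s(q' - q) \neq -$. Any finitely many of these comparisons are those of the values at a point, so $\leq_s$ is a total preorder. Each form in $H_{\alpha+1} \setminus H_\alpha$ is, in a unique way, a nonzero integer multiple of some $y - q$. So a sign function $t$ extending $s$ is determined by the sets
$$L = \{q \mid t(y-q) = +\}, \qquad R = \{q \mid t(y-q) = -\}.$$
The pair $(L,R)$ is a \emph{cut} for $s$. By this we mean that $L$ is a lower set and $R$ an upper set for $\leq_s$, that they are disjoint, that $1 \notin L$ and $0 \notin R$, and that no two forms outside $L \cup R$ satisfy $q <_s q'$.

Conversely, every cut comes from a sign function. Take finitely many forms in $\cc{Q}$, among them $0$ and $1$, and a point $p \in \Pi_\alpha$ at which their values are ordered according to $\leq_s$. If one of the forms lies outside $L \cup R$, give $y$ the value of that form at $p$. Otherwise give $y$ a value strictly between the values of those in $L$ and those in $R$. In both cases $0 \leq y \leq 1$, and the prescribed signs are realized.

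\vspace{1ex}

\emph{An interval for each form.} Write $<_x$ and $\leq_x$ for the relations given by $s_x$. The sets $\{x \mid q <_x q'\}$ are closed. We construct continuous functions $l_q < r_q$ from $X$ to $\bb{R}$, for $q \in \cc{Q}$, such that
\begin{equation} \label{intervals}
q <_x q' \;\Longrightarrow\; r_q(x) < l_{q'}(x).
\end{equation}
Enumerate $\cc{Q}$ beginning with $0$ and $1$, and for these two forms take constants $l_0 < 0 < r_0 < l_1 < 1 < r_1$. Suppose that finitely many forms have been treated, and let $q$ be the next one. Fix $x$. By transitivity and (\ref{intervals}) there are real numbers $l < r$ such that $r_{q'}(x) < l$ for all earlier forms $q' <_x q$, and $r < l_{q''}(x)$ for all earlier forms $q'' >_x q$. The same numbers work in a neighborhood of $x$. Indeed, the inequalities persist by continuity, and a strict comparison that fails at $x$ also fails near $x$. The requirements on $(l,r)$ at each point are convex, so a finite partition of unity gives $l_q$ and $r_q$.

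\vspace{1ex}

\emph{The labeling.} For $(x,u) \in X \times [0,1]$ put
\begin{align*}
L_{x,u} &= \{q \mid r_{q'}(x) \leq u \text{ for all } q' \leq_x q\},\\
R_{x,u} &= \{q \mid u \leq l_{q'}(x) \text{ for all } q' \geq_x q\}.
\end{align*}
These are a lower set and an upper set. They are disjoint since $l_q < r_q$. Also $1 \notin L_{x,u}$ and $0 \notin R_{x,u}$, since $r_1 > 1$ and $l_0 < 0$. If $q \notin L_{x,u}$ and $q' \notin R_{x,u}$, there are $q_1 \leq_x q$ and $q_2 \geq_x q'$ with $l_{q_2}(x) < u < r_{q_1}(x)$. By (\ref{intervals}) this excludes $q <_x q'$. So we have a cut for $s_x$, and we let $t_{x,u}$ be its sign function. The set
$$\{(x,u) \mid q \in L_{x,u}\} = \bigcap_{q' \in \cc{Q}} \{(x,u) \mid q <_x q' \text{ or } r_{q'}(x) \leq u\}$$
is closed, and so is the corresponding set for $R_{x,u}$. By \ref{signs} c) we have a labeling.

\vspace{1ex}

\emph{Exactness.} Let $t$ be a sign function on $H_{\alpha+1}$, given by $s$ and a cut $(L,R)$. By \ref{signs} b), the point $(x,u)$ lies in $(X \times [0,1])_{P_t}$ if and only if
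$$x \in X_{P_s}, \qquad L \subset L_{x,u}, \qquad R \subset R_{x,u}.$$
Fix $x \in X_{P_s}$. The conditions on $u$ are the lower bounds $u \geq 0$ and $u \geq r_{q_1}(x)$, for $q_1 \leq_x q \in L$, and the upper bounds $u \leq 1$ and $u \leq l_{q_2}(x)$, for $q_2 \geq_x q' \in R$. For $q \in L$ and $q' \in R$ we have $q <_s q'$, $q <_s 1$ and $0 <_s q'$. Since $x \in X_{P_s}$, these comparisons also hold for $<_x$. Then (\ref{intervals}) gives
$$r_{q_1}(x) < l_{q_2}(x), \qquad r_{q_1}(x) < l_1 < 1, \qquad 0 < r_0 < l_{q_2}(x).$$
So each lower bound is below each upper bound, and the admissible $u$ form a nonempty closed interval. Thus the projection $(X \times [0,1])_{P_t} \to X_{P_s}$ is a monotone map onto a continuum. The proof finishes by \ref{topfacts} (\ref{t1}) and lemma \ref{conn}.
\end{proof}

A Hausdorff space is \emph{dyadic} if it is a continuous image of some $\{0,1\}^\Lambda$. Every product of nonempty compact metrizable spaces is dyadic, since each factor is an image of the Cantor set.

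\begin{lemma} \label{dyadic}
If $\kappa \geq \aleph_2$, no dyadic space carries $A_\kappa$.
\end{lemma}
\begin{proof}
Suppose that $X$ has an exact labeling and that $g: \{0,1\}^\Lambda \to X$ is a continuous surjection. By \ref{monotone} a), the map $p = \mu \circ g$ is a continuous surjection onto $\Pi_\kappa$. Each of its coordinates $p_\alpha$, being a continuous real function, depends on countably many coordinates of $\{0,1\}^\Lambda$. So there is a sequence $e_\alpha: \bb{N} \to \Lambda$ such that $p_\alpha(z)$ depends only on $z \circ e_\alpha$. Write $z[\alpha,k] \in \{0,1\}^k$ for the first $k$ terms of $z \circ e_\alpha$.

From now on $\omega \leq \alpha < \omega_1 \leq \beta < \omega_2$, so that $x_\alpha$ and $x_\beta$ do not occur in $\varphi$. The supports of $(x_\beta - x_\alpha)^\sharp$ and $(x_\alpha - x_\beta)^\sharp$ are disjoint closed sets. Since $P_x \subset \mu(x)$, their inverse images by $g$ contain $\{p_\alpha < p_\beta\}$ and $\{p_\alpha > p_\beta\}$ respectively. Hence there is a clopen set $D_{\alpha\beta}$ which contains $\{p_\alpha < p_\beta\}$ and misses $\{p_\alpha > p_\beta\}$. Replace $D_{\alpha\beta}$ by its inverse image under the map that sets to $0$ all coordinates outside the ranges of $e_\alpha$ and $e_\beta$. Both properties are preserved, and now $D_{\alpha\beta}$ depends only on finitely many coordinates in those two ranges. So there are an integer $k$ and a set $B \subset \{0,1\}^k \times \{0,1\}^k$ with
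$$z \in D_{\alpha\beta} \iff (z[\alpha,k],\, z[\beta,k]) \in B .$$
Choose such a pair $(k,B)$ and call it the \emph{type} of $(\alpha,\beta)$. There are countably many types.

For each $\beta$, some type $(k,B)$ occurs for infinitely many $\alpha$. Attach to $\beta$ this type, together with a set of $2^k + 1$ of these $\alpha$. There are only $\aleph_1$ possible data, so infinitely many $\beta$ receive the same one. With $N = 2^k$, we obtain distinct $\alpha_0, \ldots, \alpha_N$ and distinct $\beta_1, \ldots, \beta_N$ such that all pairs $(\alpha_i,\beta_j)$ have type $(k,B)$.

Since $p$ is surjective, there is a point $z$ with
$$p_{\alpha_0}(z) < p_{\beta_1}(z) < p_{\alpha_1}(z) < \cdots < p_{\beta_N}(z) < p_{\alpha_N}(z).$$
There are $i < j$ with $z[\alpha_i,k] = z[\alpha_j,k]$. Then $z \in D_{\alpha_i\beta_j}$ if and only if $z \in D_{\alpha_j\beta_j}$. But $p_{\alpha_i}(z) < p_{\beta_j}(z) < p_{\alpha_j}(z)$, so $z$ lies in the first set and not in the second.
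\end{proof}

\begin{theorem} \label{cube}
Let $A$ be an mv-algebra presented by $\kappa$ generators and finitely many relations. The following are equivalent.
\begin{enumerate}
\item $\kappa \leq \aleph_1$.
\item $\Max(A)$ carries $A$.
\item The compact Hausdorff spaces that carry $A$ are exactly those with a monotone map onto $\Max(A)$.
\item Some dyadic space carries $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $A = A_\kappa$, and $\Max(A) = \Pi_\kappa$ is dyadic. So (2) implies (4). Lemma \ref{dyadic} shows that (4) implies (1), and (2) is equivalent to (3) by corollary \ref{maxcarries}.

To see that (1) implies (2), we construct exact labelings of $\Pi_\alpha$ by $A_\alpha$ for all $n \leq \alpha \leq \omega_1$, such that the sign function of a point extends those of its projections. Theorem \ref{polyhedron} starts the induction, and lemma \ref{extension} gives the successor steps. For a limit ordinal $\lambda \leq \omega_1$, the set $H_\lambda$ is the union of the earlier $H_\alpha$. Give each point of $\Pi_\lambda$ the union of the sign functions of its projections. The definition of a sign function and the condition in \ref{signs} c) involve finitely many forms at a time, so this is a labeling. If $t$ is a sign function on $H_\lambda$, with restrictions $t_\alpha$, then by \ref{signs} b) the set $(\Pi_\lambda)_{P_t}$ is the inverse limit of the continua $(\Pi_\alpha)_{P_{t_\alpha}}$. So it is a continuum, and the labeling is exact.
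\end{proof}

By McNaughton's theorem, $F_\kappa$ is the algebra of McNaughton functions on $[0,1]^\kappa$. Taking $\varphi = 0$ we obtain:

\begin{corollary}
The McNaughton functions in $\kappa$ variables form the algebra of global sections of a sheaf of mv-chains on the cube $[0,1]^\kappa$, with its usual topology, if and only if $\kappa \leq \aleph_1$.
\qed\end{corollary}

Wilson \cite{Wi} proved that the Menger universal curve has a monotone map onto every locally connected metrizable continuum. For countable $\kappa$ the space $\Pi_\kappa$ is metrizable and locally connected, so we also have:

\begin{corollary}
Let $A$ have countably many generators and finitely many relations. The Menger curve carries $A$ if and only if $\Max(A)$ is connected. In particular it carries every countable free mv-algebra.
\qed\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
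\section{Appendix. Sheaves on spectral spaces} \label{appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If we do not ask for the least weight, the passage to a Hausdorff base can be made functorial and uses no algebra. A \emph{spectral space} is a compact sober space whose compact open sets form a base closed under finite intersections. A map is \emph{spectral} if inverse images of compact open sets are compact open. The compact open sets and their complements generate the \emph{patch topology}, which is that of a Stone space \cite{HO}.

\begin{theorem} \label{spectral}
For each spectral space $Z$ there are a compact Hausdorff space $X$ of dimension at most one and a continuous surjection $f: X \to Z$ such that $\Gamma(Z,E) \to \Gamma(X,f^*E)$ is bijective for every sheaf $E$ on $Z$. The construction is functorial with respect to spectral maps.
\end{theorem}
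\begin{proof}
Write $p \leq q$ if every open set containing $p$ contains $q$. Let $V$ be $Z$ with the patch topology, and let $T = \{(p,q) \mid p \leq q\}$, which is closed in $V \times V$. Put $X = |V,T|$, as in \ref{realization}. Let $f$ be the identity on vertices, and put $f(p,q,u) = q$ for $u > 0$. A compact open set $U$ is open in $V$, and its inverse image in $T \times [0,1]$ is the open set
$$\big(\{p \in U\} \times [0,1]\big) \cup \big(\{q \in U\} \times (0,1]\big).$$
So $f$ is continuous. Spectral maps are patch continuous and preserve $\leq$, which gives the functoriality.

A section of $f^*E$ is a continuous map $\sigma: X \to E$ over $f$. Since $f$ is surjective, it is enough to show that $\sigma = s \circ f$ for a continuous $s: Z \to E$. Let $s$ be the restriction of $\sigma$ to the vertices. On the edge from $p$ to $q$, the map $\sigma$ sends $(0,1]$ into the discrete stalk $E_q$, so it has there the constant value $s(q)$. Thus $\sigma = s \circ f$.

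Fix $p$, and take a section $\tau$ over an open set $U \ni p$ with $\tau(p) = s(p)$. The set $\tau(U)$ is open in $E$, so $N = s^{-1}(\tau(U))$ is patch open, and $s = \tau$ on $N$. By continuity of $\sigma$ at the initial point of each edge, $N$ contains every $q \geq p$. The set of these $q$ is the filtered intersection of the compact open neighborhoods of $p$, which are patch closed. By compactness one of them lies in $N$. So $s$ is continuous at $p$.
\end{proof}

We apply this to the sheaf of Dubuc and Poveda, and to the structure sheaf of an affine scheme. In both cases morphisms of algebras induce spectral maps.

\begin{corollary}
Every mv-algebra is the algebra of global sections of a sheaf of mv-chains on a compact Hausdorff space of dimension at most one, in a way that is functorial in the algebra. The same holds for commutative rings with unit and sheaves of local rings.
\qed\end{corollary}

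When the stalks are defined by universal sentences, the original base may be arbitrary.

\begin{theorem}
Let $\cc{K}$ be a class of finitary algebras defined by universal first order sentences. Suppose that an algebra is the algebra of global sections of a sheaf with stalks in $\cc{K}$ on some topological space. Then it is the algebra of global sections of such a sheaf on a compact Hausdorff space of dimension at most one.
\end{theorem}
\begin{proof}
Let $E$ be the given sheaf, on the space $Y$. Let $Z$ be the spectral space of prime filters of the lattice $\cc{O}(Y)$. By Stone duality its lattice of compact open sets is $\cc{O}(Y)$. The presheaf $U \mapsto \Gamma(U,E)$ satisfies the sheaf axiom for finite covers, so it defines a sheaf $E'$ on $Z$. We have $\Gamma(Z,E') = \Gamma(Y,E)$, and the stalk $E'_p$ is the colimit of the algebras $\Gamma(U,E)$, $U \in p$. By theorem \ref{spectral} it is enough to show that $E'_p \in \cc{K}$.

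Let $\psi$ be a quantifier-free formula valid in $\cc{K}$, and substitute for its variables sections over some $U \in p$. Each equation $\theta$ occurring in $\psi$ holds exactly at the points of an open set $U_\theta \subset U$, and it holds in $E'_p$ if and only if $U_\theta \in p$. The intersection of $U$ with the sets $U_\theta$ that lie in $p$ is again in $p$. The union of the other sets $U_\theta$ is not in $p$. So some point $y$ lies in the intersection and not in the union. The same equations of $\psi$ then hold in $E_y$ and in $E'_p$. Since $\psi$ holds in $E_y$, it holds in $E'_p$.
\end{proof}

\end{document}
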